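\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bo}[1]{\boldsymbol{#1}}
\newcommand{\up}{^{\uparrow}}
\newcommand{\scal}[2]{\langle #1, #2 \rangle}
\DeclareMathOperator{\val}{\mathsf{val}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{The tropical Helton--Nie theorem has an elementary proof}
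\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Allamigeon, Gaubert, and Skomra proved that, over the field of real Puiseux
series, the valuation does not distinguish convex semialgebraic sets from
projected spectrahedra. Their proof combines quantifier elimination in valued
fields with a sequence of transformations of stochastic games. We give a short
proof of this theorem, and of their characterization of the resulting tropical
sets, that uses neither tool. It reduces the problem to upward closed sets,
whose valuations can be read off a hyperplane arrangement.
\end{abstract}

\maketitle

\section{Introduction}

Semidefinite programming can optimize a linear function over any projection of
a spectrahedron. Such a projection is convex and semialgebraic, and
Nemirovski~\cite{Nem07} raised the question of whether these two properties
suffice. This became known as the Helton--Nie conjecture.

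\begin{conjecture}[\cite{HN09}]
A subset of $\R^n$ that is convex and semialgebraic is a projected
spectrahedron.
\end{conjecture}

Scheiderer~\cite{Sch18} found counterexamples. Shortly afterwards, Allamigeon,
Gaubert, and Skomra showed that over the field $\K$ of real Puiseux series the
statement does hold up to the valuation.

\begin{theorem}[\cite{AGS19}]\label{th:main}
For every convex semialgebraic set $\bo X \subset \K^n$ there is a projected
spectrahedron $\bo X' \subset \K^n$ such that $\val(\bo X) = \val(\bo X')$.
\end{theorem}

They deduced it from a characterization of the sets $\val(\bo X)$, recalled
below as Theorem~\ref{th:equiv}. Their proof, the only one we know of, has three
stages. First, $\val(\bo X)$ has closed semilinear strata, by two theorems
of~\cite{AGS20} that rest on Denef--Pas quantifier elimination~\cite{Pas89}.
Second, each stratum is encoded by a stochastic game through Ovchinnikov's
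minimax representation~\cite{Ovc02}. The construction of Zwick and
Paterson~\cite{ZP96} and two more transformations bring this game to a form
that describes a tropical spectrahedron, by a result of~\cite{AGS18}. Third, the
strata are glued together by homogenization and a tropical version of an
argument of Netzer and Sinn~\cite{NS09}.

We prove both theorems without any of these stages. Our only tools are the
Tarski--Seidenberg theorem and Fourier--Motzkin elimination. The starting point
is that a tropically convex set in dimension $n$ is determined by $n+1$
\emph{upward closed} sets. For an upward closed semialgebraic set, one sees
directly that the valuation is a finite union of polyhedra with nonnegative
integer normals (Proposition~\ref{pr:upper}). An inequality with such a normal
is the tropical form of a lower bound on a geometric mean, so it can be
expressed by $2 \times 2$ matrices. The outcome is one explicit system,
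\eqref{eq:sys1}--\eqref{eq:sys3}, that describes all the strata at once.

Several ingredients come from earlier work. The description by upward closed
sets is the membership criterion of Butkovi\v{c}, Schneider, and
Sergeev~\cite{BSS07}, which extends one of Joswig~\cite{Jos05}. Hill, Lamboglia,
and Pasley Simon~\cite{HLP19} used the same criterion to describe tropical
convex hulls of polyhedral complexes. Reading the sign of a polynomial from a
dominant monomial is a basic device of real tropical geometry~\cite{Vir01}.
Proposition~\ref{pr:upper} itself can be derived from the general theorems on
tropical semialgebraic sets in~\cite{Ale13,AGS20,JSY22}. Our contribution is to
observe that this special case has a short proof and that it is the only case
needed. The other borrowed arguments are credited, and proved, where they occur.

The closest alternative to the games of~\cite{AGS19} is due to Bodirsky and
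Mamino~\cite{BM18}. They showed that a semilinear subset of $\Q^n$ that is
stable under maxima and under adding constants is a projection of a set defined
by constraints $x < y$, $x \le y \pm 1$, $2x \le y+z$, and $x \le \max(y,z)$.
They also work with one distinguished coordinate at a time, but they decompose
the complement of the set, using definable choice. Since their theorem assumes
semilinearity and excludes the value $-\infty$, it bears only on the second of
the three stages above.

\section{Preliminaries}

\subsection{Puiseux series and tropical algebra}

The elements of $\K$ are the formal sums $\sum_i c_i t^{\lambda_i}$ with nonzero
real coefficients and with real exponents $\lambda_1 > \lambda_2 > \cdots$ that
are finite in number or tend to $-\infty$. This field is real
closed~\cite{Mar10}, and a series is positive when $c_1 > 0$. The
\emph{valuation} $\val \colon \K \to \T \coloneqq \R \cup \{-\infty\}$ sends a
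nonzero series to $\lambda_1$ and sends $0$ to $-\infty$. We have
$\val(\bo x \bo y) = \val(\bo x) + \val(\bo y)$ and
$\val(\bo x + \bo y) \le \max(\val(\bo x), \val(\bo y))$, with equality if
$\bo x, \bo y \ge 0$. Moreover,
\begin{equation}\label{eq:order}
\val(\bo x) < \val(\bo y) \implies |\bo x| < |\bo y| \, .
\end{equation}
Setting $t^{-\infty} = 0$, we obtain an increasing map $x \mapsto t^x$ from $\T$
to $\K_{\ge 0}$ with $\val(t^x) = x$.

Bold letters denote objects over $\K$. On vectors, the order and the operations
$\val$, $\max$, $|\cdot|$, $x \mapsto t^x$, and $x \mapsto \lambda + x$ for a
scalar $\lambda$ are understood coordinatewise. We put $[n] = \{1,\dots,n\}$,
$\N = \{0,1,\dots\}$, $\max \emptyset = -\infty$, and $0 \cdot (-\infty) = 0$. A
\emph{projection} is a map that forgets some coordinates. The \emph{upward
closure} of $Y \subset \T^d$ is
\[
Y\up \coloneqq \{u \in \T^d \colon u \ge y \text{ for some } y \in Y\} \, .
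\]

\subsection{Tropical convexity}

A set $S \subset \T^n$ is \emph{tropically convex} if $\max(x, \mu + y) \in S$
for all $x, y \in S$ and all real $\mu \le 0$. By induction, $S$ then contains
$\max_k (\lambda_k + y^{(k)})$ for any finitely many points $y^{(k)} \in S$ and
reals $\lambda_k$ with $\max_k \lambda_k = 0$. The next lemma, and the idea of
using a generic coefficient, appear in~\cite{AGS19}.

\begin{lemma}\label{le:convex}
The valuation maps convex subsets of $\K^n$ to tropically convex sets.
\end{lemma}

\begin{proof}
Let $\bo x, \bo y$ be points of a convex set, let $\mu \le 0$, and put
$m = \max(\val(\bo x), \mu + \val(\bo y))$. For rational $c \in (0,1)$, the
point $\bo z = \bo x + c\, t^{\mu} (\bo y - \bo x)$ lies in the set, and
$\val(\bo z) \le m$. Suppose that $\val(\bo z_j) < m_j$ for two values of $c$.
By subtraction, $t^{\mu}(\bo y_j - \bo x_j)$ has valuation less than $m_j$. The
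same then holds for $\bo x_j$, and hence for $t^{\mu} \bo y_j$, contrary to the
definition of $m_j$. Thus $\val(\bo z) = m$ for all but at most $n$ values
of~$c$.
\end{proof}

For $x \in \T^n$ we set $x_0 \coloneqq 0$ and
$\hat x \coloneqq (x_0, x_1, \dots, x_n)$. To a set $S \subset \T^n$ we attach
the upward closed sets
\[
U_k(S) \coloneqq \{\hat y - y_k \colon y \in S, \ y_k \ne -\infty\}\up
\subset \T^{n+1} \, , \qquad k = 0, \dots, n \, .
\]
They determine $S$ when $S$ is tropically convex. This is the affine form
of~\cite[Proposition~11]{BSS07}.

\begin{lemma}\label{le:member}
Let $S \subset \T^n$ be tropically convex and let $x \in \T^n$. Then $x \in S$
if and only if $\hat x - x_k \in U_k(S)$ for every $k \in \{0,\dots,n\}$ such
that $x_k \ne -\infty$.
\end{lemma}

\begin{proof}
If $x \in S$, take $y = x$. Conversely, for every such $k$ the condition gives a
point $y^{(k)} \in S$ and a real number $\lambda_k = x_k - y^{(k)}_k$ such that
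$\lambda_k + \hat y^{(k)} \le \hat x$, with equality in coordinate $k$. Hence
$\hat x = \max_k (\lambda_k + \hat y^{(k)})$. Coordinate $0$ of this identity
reads $\max_k \lambda_k = 0$, so $x \in S$.
\end{proof}

\subsection{Semialgebraic and semilinear sets}

A subset of $\K^d$ is \emph{semialgebraic} if membership in it depends only on
the signs of finitely many polynomials over $\K$. For $d = 1$, such a set is a
finite union of points and of intervals with endpoints in
$\K \cup \{\pm\infty\}$. The \emph{Tarski--Seidenberg theorem} states that a
projection of a semialgebraic set is semialgebraic.
See~\cite[Sections~2.1 and~2.2]{BCR98} for both facts.

By a \emph{polyhedron} we always mean a subset of $\R^d$ defined by finitely
many inequalities $\scal{a}{u} \ge b$ with $a \in \Z^d$ and $b \in \R$.
\emph{Fourier--Motzkin elimination}~\cite[Section~12.2]{Sch86} only forms
integer combinations of such inequalities, so a projection of a polyhedron is a
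polyhedron. A set is \emph{semilinear} if it is a finite union of sets defined
in the same way, with strict inequalities also allowed. By taking the closures
of the nonempty pieces, we see that the closed semilinear sets are the finite
unions of polyhedra.

The \emph{support} of $x \in \T^n$ is $\{j \in [n] \colon x_j \ne -\infty\}$.
For $S \subset \T^n$ and a nonempty set $J \subset [n]$, the \emph{stratum}
$S_J \subset \R^J$ consists of the vectors $x_J = (x_j)_{j \in J}$, where $x$
runs over the points of $S$ with support $J$.

\subsection{Tropical Metzler spectrahedra}

A \emph{spectrahedron} in $\K^N$ is the set on which a symmetric matrix of
affine functions is positive semidefinite. It is convex and semialgebraic.

A \emph{(tropical affine) form} on $\T^N$ is an expression
$p(x) = \max(c_0, c_1 + x_1, \dots, c_N + x_N)$ with $c_i \in \T$. Its
\emph{terms} are the arguments of the maximum for which $c_i \ne -\infty$. A
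\emph{tropical Metzler spectrahedron}~\cite{AGS19,AGS20} is a subset of $\T^N$
defined by
\[
Q^-_{ii}(x) \le Q^+_{ii}(x) \quad (i \in [m]) \, , \qquad
2 Q_{ij}(x) \le Q^+_{ii}(x) + Q^+_{jj}(x) \quad (i, j \in [m], \ i \ne j) \, ,
\]
where $Q^{\pm}_{ii}$ and $Q_{ij} = Q_{ji}$ are forms, and $Q^+_{ii}$, $Q^-_{ii}$
have no terms with the same index. (These forms list the entries of a pencil of
signed tropical matrices that are nonpositive off the diagonal.) The set is
\emph{real} if it lies in $\R^N$.

Equivalently, a tropical Metzler spectrahedron is the solution set of finitely
many inequalities
\begin{equation}\label{eq:basic}
2 r(x) \le p(x) + q(x) \, ,
\end{equation}
where $p, q, r$ are forms. Indeed, $Q^-_{ii} \le Q^+_{ii}$ can be written as
$2Q^-_{ii} \le Q^+_{ii} + Q^+_{ii}$. Conversely, we encode the $i$th inequality
of a system by $Q^+_{2i-1,2i-1} = p$, $Q^+_{2i,2i} = q$, and $Q_{2i-1,2i} = r$,
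and we set the remaining forms to $-\infty$. From now on we only
use~\eqref{eq:basic}. The following lifting property is from~\cite{AGS20}.

\begin{lemma}\label{le:lift}
If $Z \subset \T^N$ is a tropical Metzler spectrahedron, then $Z = \val(\bo Z)$
for some spectrahedron $\bo Z \subset \K_{\ge 0}^N$.
\end{lemma}

\begin{proof}
By splitting the inequalities~\eqref{eq:basic}, we may assume that each $r$ has
a single term. Lift every form $p$ to
$\bo p(\bo x) = t^{c_0} + \sum_i t^{c_i} \bo x_i$, so that
$\val(\bo p(\bo x)) = p(\val(\bo x))$ for $\bo x \ge 0$. Define $\bo Z$ by
$\bo x \ge 0$ and by one condition
$\bo r(\bo x)^2 \le \bo p(\bo x) \bo q(\bo x)$ for each inequality. This is the
spectrahedron of the block diagonal matrix with blocks $(\bo x_i)$ and
$\bigl(\begin{smallmatrix} \bo p & -\bo r \\ -\bo r & \bo q
\end{smallmatrix}\bigr)$. Taking valuations gives $\val(\bo Z) \subset Z$. If
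$x \in Z$, then
$\bo r(t^x)^2 = t^{2r(x)} \le t^{p(x)} t^{q(x)} \le \bo p(t^x) \bo q(t^x)$, so
$t^x \in \bo Z$.
\end{proof}

Projections allow longer sums in~\eqref{eq:basic}. The argument is Cauchy's
induction for the inequality of the means, which also underlies the conic
quadratic representation of geometric means~\cite[Lecture~3]{BTN01}.

\begin{lemma}\label{le:mean}
A subset of $\T^N$ defined by finitely many inequalities
\begin{equation}\label{eq:mean}
m \, r(x) \le p_1(x) + \dots + p_m(x) \, ,
\end{equation}
where $m \ge 1$ and $r, p_1, \dots, p_m$ are forms, is a projection of a
tropical Metzler spectrahedron.
\end{lemma}

\begin{proof}
We treat each inequality separately, with its own auxiliary variables. Adding
$r(x)$ to both sides does not change the solutions, because both versions hold
when $r(x) = -\infty$. So we may assume that $m = 2^\ell$ with $\ell \ge 1$. The
case $\ell = 1$ is~\eqref{eq:basic}. For $\ell > 1$, inequality~\eqref{eq:mean}
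holds if and only if there are $v_1, \dots, v_{m/2} \in \T$ with
$2 v_i \le p_{2i-1}(x) + p_{2i}(x)$ for all $i$ and
$\frac{m}{2} r(x) \le v_1 + \dots + v_{m/2}$. We conclude by induction
on~$\ell$.
\end{proof}

\section{The tropical Helton--Nie theorem}

Here is the full form of the result of Allamigeon, Gaubert, and Skomra.
Section~\ref{se:upper} deals with upward closed sets, and
Section~\ref{se:general} completes the proof.

\begin{theorem}[\cite{AGS19}]\label{th:equiv}
For $S \subset \T^n$, each of the following statements implies the others.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $S = \val(\bo X)$ for some convex semialgebraic set $\bo X \subset \K^n$.
\item $S$ is tropically convex, and its strata are closed and semilinear.
\item $S$ is tropically convex, and its strata are projections of real tropical
Metzler spectrahedra.
\item Some tropical Metzler spectrahedron projects onto $S$.
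\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Since (a) implies (d), we have $\val(\bo X) = \pi(Z)$ for a projection $\pi$ and
a tropical Metzler spectrahedron $Z$. Let $\bo Z$ be given by
Lemma~\ref{le:lift}. Projections commute with the valuation, so we can take
$\bo X' = \pi(\bo Z)$.
\end{proof}

\section{Tropicalization of upward closed sets}\label{se:upper}

\begin{definition}
An \emph{upper polyhedron} is a set of the form
\[
P = \{u \in \T^d \colon \scal{a}{u} \ge b \text{ for all } (a,b) \in I_P, \ \
u_j \ne -\infty \text{ for all } j \in J_P\} \, ,
\]
where $I_P$ is a finite subset of $(\N^d \setminus \{0\}) \times \R$ and $J_P$
is a set of coordinates.
\end{definition}

\begin{proposition}\label{pr:upper}
If $\bo Y \subset \K^d$ is semialgebraic, then $U \coloneqq \val(\bo Y)\up$ is a
finite union of upper polyhedra.
\end{proposition}

\begin{proof}
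By cutting $\bo Y$ into finitely many pieces, we may assume that all its points
have the same set $J$ of nonzero coordinates. Then the condition $u \in U$
depends only on $u_J$ and forces $u_J$ to be finite. We can therefore put
$J_P = J$ throughout and discard the other coordinates. In other words, we may
assume that $\bo Y \subset (\K \setminus \{0\})^d$ and $U \subset \R^d$. The set
\[
\bo U \coloneqq \{\bo u \in \K^d \colon \bo u \ge |\bo y| \text{ for some }
\bo y \in \bo Y\} \subset \K_{>0}^d
\]
is upward closed, and it is semialgebraic by the Tarski--Seidenberg theorem. We
have $\val(\bo U) = U$. Indeed, $\bo u \ge |\bo y|$ implies
$\val(\bo u) \ge \val(\bo y)$, and every $u \ge \val(\bo y)$ is the valuation of
$|\bo y| + t^u$.

\smallskip
\emph{Step 1: $U$ is closed.} Let $u \in \R^d$ lie in the closure of $U$. The
set $\bo\Lambda = \{\bo\lambda \in \K \colon \bo\lambda t^u \in \bo U\}$ is
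semialgebraic, upward closed, and contained in $\K_{>0}$. For every real
$\varepsilon > 0$, some $\bo v \in \bo U$ satisfies
$\val(\bo v_j) < \varepsilon + u_j$ for all $j$. By~\eqref{eq:order} we have
$\bo v \le t^{\varepsilon} t^u$, so $t^{\varepsilon} \in \bo\Lambda$. Thus
$\bo\Lambda$ is a half-line whose endpoint $\bo\lambda_0 \in \K$ satisfies
$0 \le \bo\lambda_0 \le t^{\varepsilon}$ for all $\varepsilon > 0$. It follows
that $\val(\bo\lambda_0) \le 0$, and $(1 + \bo\lambda_0) t^u$ is a point of
$\bo U$ with valuation~$u$.

\smallskip
\emph{Step 2: a hyperplane arrangement.} Fix finitely many nonzero polynomials
whose signs determine membership in $\bo U$. To each of their monomials
$\bo c \bo u^{\alpha}$, attach the affine function
$u \mapsto \val(\bo c) + \scal{\alpha}{u}$ on $\R^d$. The functions attached to
two distinct monomials of the same polynomial agree on a hyperplane with an
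integer normal. These hyperplanes cut $\R^d$ into finitely many open
\emph{chambers}. We claim that a chamber $C$ that meets $U$ is contained in $U$.

On $C$, the functions attached to a given polynomial are in a fixed strict
order. So one and the same monomial has a larger valuation than all the others
at every $\bo u \in \K_{>0}^d$ with $\val(\bo u) \in C$. By~\eqref{eq:order},
the sign of the polynomial at these points is that of the coefficient of this
monomial. Hence, if one of these points belongs to $\bo U$, then all of them do.
This proves the claim.

\smallskip
\emph{Step 3: conclusion.} If $u \in U$, then $U$ contains the open set
$u + \R_{>0}^d$. The union of the chambers is dense, so $u$ lies in the closure
$\overline{C}$ of a chamber $C$ that meets $U$. By Steps~1 and~2, every such
closure is contained in $U$. As $U$ is upward closed, we obtain
\[
U = \bigcup_{C \cap U \ne \emptyset} \bigl(\overline{C} + \R_{\ge 0}^d\bigr) \, .
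\]
The set $\overline{C} + \R_{\ge 0}^d$ is a projection of
$\{(u,v) \colon u \ge v, \ v \in \overline{C}\}$, so it is a polyhedron. It is
nonempty and upward closed. Hence each of its defining inequalities
$\scal{a}{u} \ge b$ has $a \ge 0$, and those with $a = 0$ can be omitted.
\end{proof}

\section{General case of the tropical Helton--Nie theorem}\label{se:general}

We now write the criterion of Lemma~\ref{le:member} as a system of inequalities.
The use of a free variable to control infinite coordinates, as
in~\eqref{eq:sys3}, is borrowed from~\cite{AGS19}.

\begin{proposition}\label{pr:system}
Let $\bo X \subset \K^n$ be a semialgebraic set such that
$S \coloneqq \val(\bo X)$ is tropically convex. Then $S$ is a projection of a
tropical Metzler spectrahedron.
\end{proposition}

\begin{proof}
For $k = 0, \dots, n$ we have $U_k(S) = \val(\bo Y_k)\up$, where
\[
\bo Y_k \coloneqq \{\bo y / \bo y_k \colon
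\bo y = (\bo y_0, \dots, \bo y_n) \in \{1\} \times \bo X, \ \bo y_k \ne 0\}
\]
is semialgebraic by the Tarski--Seidenberg theorem. By
Proposition~\ref{pr:upper}, $U_k(S)$ is the union of a finite family
$\mathcal{P}_k$ of upper polyhedra. Introduce a variable $s_{k,P} \in \T$ for
each $k$ and each $P \in \mathcal{P}_k$, and one more variable $z \in \T$. Write
$|a| = a_0 + \dots + a_n$, recall that $x_0 = 0$, and impose, for all $k$,
\begin{align}
x_k &\le \max_{P \in \mathcal{P}_k} s_{k,P} \, , \label{eq:sys1} \\
|a| \, s_{k,P} &\le \scal{a}{\hat x} - b
  && (P \in \mathcal{P}_k, \ (a,b) \in I_P) \, , \label{eq:sys2} \\
2 s_{k,P} &\le x_j + z
  && (P \in \mathcal{P}_k, \ j \in J_P) \, . \label{eq:sys3}
\end{align}
All these inequalities are of type~\eqref{eq:mean}. To see this
for~\eqref{eq:sys2}, repeat each $x_j$ exactly $a_j$ times and subtract $b$ from
one of the $|a|$ summands. By Lemma~\ref{le:mean}, it remains to show that
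$x \in S$ if and only if $x$ extends to a solution $(x,s,z)$.

Let $(x,s,z)$ be a solution and let $x_k \ne -\infty$. By~\eqref{eq:sys1}, we
have $s_{k,P} \ge x_k$ for some $P \in \mathcal{P}_k$. In particular $s_{k,P}$
is finite, so \eqref{eq:sys2} and~\eqref{eq:sys3} give
$\hat x - s_{k,P} \in P \subset U_k(S)$. Since $U_k(S)$ is upward closed, it
also contains $\hat x - x_k$. Lemma~\ref{le:member} shows that $x \in S$.

Conversely, let $x \in S$. Put $s_{k,P} = x_k$ if $x_k \ne -\infty$ and
$\hat x - x_k \in P$, and put $s_{k,P} = -\infty$ otherwise. Then
\eqref{eq:sys1} holds by Lemma~\ref{le:member}. When $s_{k,P} = -\infty$,
inequalities \eqref{eq:sys2} and~\eqref{eq:sys3} are trivial. Otherwise
$\hat x - s_{k,P} \in P$, so \eqref{eq:sys2} holds, and \eqref{eq:sys3} holds
for all sufficiently large~$z$.
\end{proof}

\begin{example}
The disk $\bo x_2^2 \le \bo x_1 (2 - \bo x_1)$ has the valuation
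$S = \{x \in \T^2 \colon 2x_2 \le x_1 \le 0\}$. Here
\[
U_0(S) = \{u_0 \ge 0\}, \quad
U_1(S) = \{u_0, u_1 \ge 0\}, \quad
U_2(S) = \{u_0, u_2 \ge 0, \ u_0 + u_1 \ge 0\} \, .
\]
The inequality $u_0 + u_1 \ge 0$ of $P = U_2(S)$ becomes $2 s_{2,P} \le x_1$
in~\eqref{eq:sys2}. Together with $x_2 \le s_{2,P}$, it gives back
$2x_2 \le x_1$. In the same way, the inequality $u_0 \ge 0$ of $U_1(S)$ gives
back $x_1 \le 0$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{th:equiv}]
(a)$\Rightarrow$(d). Combine Lemma~\ref{le:convex} and
Proposition~\ref{pr:system}.

(d)$\Rightarrow$(a). If $S = \pi(Z)$ and $\bo Z$ is given by
Lemma~\ref{le:lift}, then $\pi(\bo Z)$ is convex and semialgebraic, and its
valuation is $S$.

(b)$\Rightarrow$(d). We lift polyhedra by monomial inequalities, as
in~\cite{AGS19}. The polyhedron in $\R^J$ defined by inequalities
$\scal{a}{x} \ge b$ is the valuation of the semialgebraic subset of $\K_{>0}^J$
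defined by the inequalities $\prod_j \bo x_j^{a_j} \ge t^b$, since each of its
points $x$ lifts to $t^x$. Do this for the finitely many polyhedra that make up
the strata of $S$, fill in the missing coordinates with zeros, and take the
union. Add the origin if $(-\infty, \dots, -\infty) \in S$. We obtain a
semialgebraic set with valuation $S$, and Proposition~\ref{pr:system} applies.

(d)$\Rightarrow$(c). Let $S = \pi(Z)$, where $Z \subset \T^N$ is a tropical
Metzler spectrahedron and $\pi$ keeps the first $n$ coordinates. By
Lemmas~\ref{le:lift} and~\ref{le:convex}, $Z$ is tropically convex, and hence so
is $S$. An empty stratum is defined by the inequality $0 \le -\infty$. Suppose
that $S_J \ne \emptyset$, and let $Z'$ be the set of $y \in Z$ such that
$\pi(y)$ has support $J$. Since $Z'$ is stable under maxima, it has a point
$y^*$ whose support $L$ contains the supports of all its points. For $y \in Z'$
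and sufficiently negative $\mu \in \R$, the point $\max(y, \mu + y^*) \in Z$ has
support $L$ and the same image under $\pi$ as $y$. As $L \cap [n] = J$, this
shows that $S_J$ is a projection of $Z_L$. In the inequalities defining $Z$,
substitute $-\infty$ for the variables outside $L$. Then add a variable $w$ and
the inequalities $0 \le y_j + w$ for $j \in L$. The resulting tropical Metzler
spectrahedron is real and projects onto $Z_L$.

(c)$\Rightarrow$(b). On $\R^N$, inequality~\eqref{eq:basic} says that twice each
term of $r$ is at most the sum of some term of $p$ and some term of $q$. Thus a
real tropical Metzler spectrahedron is a finite union of polyhedra, and so are
its projections.
\end{proof}

Two complements are sketched in~\cite{AGS19} by means of Denef--Pas elimination.
Both can be read from the proof above.

\begin{remark}
The dimension and the matrix size of the spectrahedron in Theorem~\ref{th:main}
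are bounded in terms of $n$ and of the number and degrees of the polynomials
defining $\bo X$. Indeed, applying the Tarski--Seidenberg theorem with the
coefficients as additional variables bounds the number and degrees of the
polynomials in Step~2. This bounds the number of hyperplanes and their integer
normals. Fourier--Motzkin elimination then bounds the cardinalities of
$\mathcal{P}_k$ and $I_P$ and the integers $|a|$, and these control the size of
the construction.
\end{remark}

\begin{remark}
The proof applies to every real closed field with a nontrivial valuation that
satisfies~\eqref{eq:order}, with the value group $\Gamma$ in place of $\R$. On
the multiplicative group of positive elements, $\val$ is a surjective linear map
of $\Q$-vector spaces, and any linear section serves as $x \mapsto t^x$. A
chamber is now a nonempty intersection of open half-spaces, one for each
hyperplane. Step~3 needs two facts about the order topology on $\Gamma^d$: the
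union of the chambers is dense, and the closure of a chamber is given by the
corresponding weak inequalities. For fixed normals these are first-order
sentences. They pass from $\R$ to $\Gamma$ because the theory of nontrivial
divisible ordered abelian groups is complete~\cite[Section~3.1]{Mar02}. The rest
of the argument is unchanged.
\end{remark}

\section{Concluding remarks}

Convexity enters the proof of Theorem~\ref{th:main} only to reduce the problem
to upward closed sets. Such a set lies in the closure of its interior, so one
never has to examine the points at which the leading terms of a defining
polynomial cancel. These cancellations are the main difficulty in tropicalizing
a general semialgebraic set. We have not tried to make the representation small,
and the number of chambers can be exponential in the dimension. It would be
interesting to know how many auxiliary variables are needed in the worst case.

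\end{document}
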